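\documentclass[12pt]{amsart}
\usepackage[OT2,T1]{fontenc}
\usepackage{amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\DeclareSymbolFont{cyr}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyr}{"58}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\La}{\Lambda}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\kb}{\overline{k}}
\newcommand{\finf}{F_{\infty}}
\newcommand{\fpinf}{F_{\infty}^{(p)}}
\newcommand{\Gp}{\Gamma^{(p)}}
\newcommand{\Hfl}{H^1_{\mathrm{fl}}}
\newcommand{\sel}{\mathrm{Sel}}
\newcommand{\Fr}{\mathrm{Fr}}
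\newcommand{\Ver}{\mathrm{Ver}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dlog}{dlog}

\title[Selmer groups over finitely generated fields]
{On the Selmer groups of abelian varieties over finitely generated
fields of characteristic $p>0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Ochiai and Trihan proved that the dual $p$-primary Selmer group of an abelian
variety over the constant $\Z_p$-extension of a global field of
characteristic $p$ is a finitely generated torsion Iwasawa module.
We prove this for function fields in any number of variables. The reduction is
arbitrary, and local conditions are needed only at the prime divisors of one
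normal projective model. We determine the characteristic ideal, up to a power
of $p$, from the Hasse--Weil $L$-function. We also prove the torsion property
over $p$-adic Lie extensions ramified only along potentially ordinary
divisors, with no hypothesis on the $\mu$-invariant.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The Iwasawa theory of abelian varieties goes back to Mazur \cite{Maz}. Its basic
conjectures say that, for good ordinary reduction above $p$, the Selmer group
over the cyclotomic $\Z_p$-extension of a number field is cotorsion, and that
its characteristic ideal comes from the $L$-function. They were extended to
$p$-adic Lie extensions in \cite{CFKSV}. In characteristic $p$ one replaces
the cyclotomic tower by an extension of the field of constants.

Let $k=\F_q$ have characteristic $p$. Let $F$ be a finitely generated extension
of $k$ of transcendence degree $d\geq1$, in which $k$ is algebraically closed.
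Put $\finf=F\kb$, and let $\fpinf$ be the $\Z_p$-extension of $F$ in $\finf$.
Write $\phi\in\Gal(\finf/F)$ for the geometric Frobenius and $\gamma$ for its
image in $\Gp=\Gal(\fpinf/F)$. For a profinite group $G$ put $\La(G)=\Z_p[[G]]$.
Let $A/F$ be an abelian variety of dimension $g\geq1$, with $p$-divisible group
$A\{p\}$. When $d=1$, the following is known about the Pontrjagin dual
$X(A/L)$ of its $p$-primary Selmer group over an extension $L$.

\begin{thm}[Ochiai--Trihan {\cite[Theorems 1.7, 1.9]{OT}}]\label{thm:OT}
Suppose $d=1$.
\begin{enumerate}
\item The $\La(\Gp)$-module $X(A/\fpinf)$ is finitely generated and torsion.
\item Let $L\supset\fpinf$ be a torsion-free $p$-adic Lie extension of $F$,
ramified at finitely many primes. If $A$ has ordinary reduction at all
ramified primes and all bad primes, and $\mu(X(A/\fpinf))=0$, then $X(A/L)$ is
finitely generated over $\La(\Gal(L/\fpinf))$.
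\end{enumerate}
\end{thm}

Still for $d=1$, the main conjecture over $\fpinf$ was proved for semi-stable $A$
in \cite{LLTT}, and extended to unramified Lie extensions, assuming $\mu=0$, in
\cite{TV}. The $\mu$-invariant was computed for semi-stable $A$ and for
Jacobians in \cite{LLSTT}. Tan \cite{Tan} proved the torsion property for
$\Z_p^r$-extensions containing $\fpinf$ and ramified at ordinary primes.

Much less is known for $d\geq2$, although Tate \cite{Tate} stated the Birch and
Swinnerton-Dyer conjecture in this generality. Keller \cite{Kel} proved that
$\Hfl$ of a finite flat group scheme on a normal proper $k$-variety is finite.
This applies to $A$ when it has good reduction everywhere. For arbitrary
reduction, Ertl, Keller and Qin \cite{EKQ} proved that Tate's conjecture for $A$
holds if and only if the $p$-part of a Tate--Shafarevich group has finite
exponent. The purpose of this paper is to prove Theorem \ref{thm:OT}, in a
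stronger form, for every $d$.

A \emph{model} of $F$ is a normal projective $k$-variety $S$ with function
field $F$. A \emph{prime} of $F$ is the valuation of a prime divisor on some
model. Equivalently, it is a discrete valuation whose residue field has
transcendence degree $d-1$. The primes of a separable algebraic extension $K/F$
are the extensions of the primes of $F$. For such a prime $w$, we write $K_w$
for the fraction field of the \emph{strict} henselization of its valuation ring.
Define
\[
\sel_S(A/K)=\Ker\Bigl[\Hfl(K,A\{p\})\longrightarrow\prod_w H^1(K_w,A)\Bigr],
\]
where $w$ runs over the primes above the prime divisors of $S$. Letting $w$ run
over all primes gives a subgroup $\sel(A/K)$ which does not depend on a model.
The Pontrjagin duals are $X_S(A/K)$ and its quotient $X(A/K)$. The same local
conditions define subgroups $\Sha(A/K)\subset\Sha_S(A/K)$ of $H^1(K,A)$.
Strict henselizations are also used in \cite{EKQ}. For $d=1$ and
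$K\supset\fpinf$ we recover the Selmer group of \cite{OT}, because the residue
fields of $K$ have no extension of degree divisible by $p$.

Our first result concerns $\fpinf$.

\begin{thm}\label{thm:tors}
For every $d\geq1$, every abelian variety $A/F$ and every model $S$, the
$\La(\Gp)$-modules $X_S(A/\fpinf)$ and $X(A/\fpinf)$ are finitely generated and
torsion.
\end{thm}

To describe the characteristic ideal, choose a smooth dense open $U\subset S$
over which $A$ extends to an abelian scheme $\cA$. For $\ell\neq p$ put
\[
L(A,T)=\prod_{x\in|U|}
\det\bigl(1-T^{\deg x}\phi_x\mid H^1(\cA_{\overline x},\Q_\ell)\bigr)^{-1}
\in\Q(T),
\]
where $\phi_x$ is the geometric Frobenius at $x$. Let $P_A$ be the monic
polynomial whose roots, with multiplicity, are the complex numbers $\alpha$
such that $|\alpha|=1$ and $L(A,q^{-d}\alpha)=0$. Thus $P_A$ records the zeros
of $L(A,q^{-s})$ on the line $\mathrm{Re}(s)=d$. We shall see that it lies in
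$\Q[T]$ and is independent of $U$.

\begin{thm}\label{thm:char}
Let $A$ and $S$ be arbitrary.
\begin{enumerate}
\item The kernel of $X_S(A/\fpinf)\to X(A/\fpinf)$ is killed by a power of $p$.
\item The characteristic polynomial of $\gamma$ on $X_S(A/\fpinf)\otimes\Q_p$ is
$\prod(T-\alpha)$, where $\alpha$ runs over the roots of $P_A$ in
$\overline{\Q}_p$ with $|\alpha-1|_p<1$. In particular
\[
\mathrm{char}\,X_S(A/\fpinf)\cdot\La(\Gp)[1/p]=P_A(\gamma)\,\La(\Gp)[1/p].
\]
\end{enumerate}
\end{thm}

One consequence is that ``finite exponent'' in the theorem of \cite{EKQ} can
be replaced by ``finite'', even for the larger group attached to one model.

\begin{cor}\label{cor:sha}
The $p$-primary part of $\Sha_S(A/F)$ is cofinitely generated over $\Z_p$. It is
finite if and only if $\mathrm{rank}\,A(F)=\mathrm{ord}_{s=d}L(A,q^{-s})$.
\end{cor}

These three statements are proved in \S\ref{sec:model}, after preparations in
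\S\ref{sec:fin} and \S\ref{sec:frob}.

We turn to Lie extensions. We say that $A$ has \emph{ordinary reduction} at a
prime if the connected special fibre of its N\'eron model is an extension of an
ordinary abelian variety by a torus. The reduction is \emph{potentially
ordinary} if this holds after a finite separable extension. For a compact
$p$-adic Lie group $G$, a $\La(G)$-module is called torsion if it is torsion
over $\La(G_0)$ for an open uniform subgroup $G_0$.

\begin{thm}\label{thm:lie}
Let $L/F$ be a Galois extension containing $\fpinf$, such that $G=\Gal(L/F)$ is
a $p$-adic Lie group and only finitely many prime divisors of $S$ ramify in $L$.
Put $H=\Gal(L/\fpinf)$.
\begin{enumerate}
\item Suppose that $A$ has potentially ordinary reduction at each prime divisor
of $S$ whose inertia group in $G$ is infinite. Then $X_S(A/L)$ is a finitely
generated torsion $\La(G)$-module.
\item Suppose that $G$ is pro-$p$ and that $A$ has ordinary reduction at each
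ramified prime divisor of $S$. Then $X_S(A/L)$ is finitely generated over
$\La(H)$ if and only if $\mu(X_S(A/\fpinf))=0$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:iso}
Suppose that, over a finite separable extension of $F$, the variety $A$ becomes
constant and ordinary. Then $\mu(X_S(A/\fpinf))=0$, and $X_S(A/L)$ is finitely
generated over $\La(H)$ for every $L$ as in the first sentence of
Theorem $\ref{thm:lie}$.
\end{cor}

Theorem \ref{thm:lie} and Corollary \ref{cor:iso} are proved in \S\ref{sec:lie}.
Two examples mark the limits of these results. Theorem \ref{thm:char} does not
determine the $\mu$-invariant, and Example \ref{ex:enriques} shows that for
$d=2$ it is not a function of the $L$-function and the Chern numbers. Example
\ref{ex:ss} shows that the hypothesis on the reduction in Theorem
\ref{thm:lie}(1) cannot be omitted for any $d$.

The proof in \cite{OT} uses a logarithmic Dieudonn\'e crystal on the proper
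smooth model of a finite extension of $F$. For $d\geq2$ there is in general no
N\'eron model, and passing to an alteration adds primes which are not seen by
$\sel_S$. We argue differently. We first bound $\sel_S[p]$ by explicit descent
on affine space. We then compute the divisible part of $\sel$ from a Brauer
group. Finally, we show by local duality and weights that a divisible class in
$\sel_S$ satisfies the local conditions at all the other primes.

\smallskip\noindent{\bf Notation.}
The dual of $A$ is $B$, and the dual of $\cA$ is $\cB$. For an abelian group $M$
and any prime number $\ell$, the $\ell$-primary part is $M(\ell)$, and we put
$T_\ell M=\Hom(\Q_\ell/\Z_\ell,M)$ and $V_\ell M=T_\ell M\otimes\Q$. We often use
the following remark. If $f:M\to M_1$ is a homomorphism, $M_2\subset M_1$, and
$Nf(M)\subset M_2$ for some $N\geq1$, then $f(T_\ell M)\subset T_\ell M_2$.

\section{General abelian varieties over affine space}\label{sec:fin}

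The goal of this section is Proposition \ref{prop:lines}. Throughout, $k'$ is a
field with $k\subset k'\subset\kb$. We start with a standard consequence of
purity.

\begin{lem}\label{lem:purity}
Let $U\subset S$ be a smooth dense open over which $A$ extends to an abelian
scheme $\cA$, and let $n\geq1$. Then $\Hfl(U_{k'},\cA[n])$ is the subgroup of
$\Hfl(Fk',A[n])$ defined by the local conditions at the prime divisors of
$U_{k'}$.
\end{lem}

\begin{proof}
On a normal scheme, a generic isomorphism between torsors under a finite flat
group scheme extends uniquely. This gives injectivity. Classes on $U_{k'}$
satisfy the local conditions because $\cA$ is smooth.

Conversely, let $\cO$ be the local ring of a prime divisor of $U_{k'}$. A class
satisfying the condition there becomes, over the fraction field of
$\cO^{\mathrm{sh}}$, the Kummer class of a point of $\cA(\cO^{\mathrm{sh}})$. So
the torsor extends over $\cO^{\mathrm{sh}}$, and over $\cO$ by uniqueness and
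descent. It therefore extends outside a subset of codimension at least $2$.
On a regular scheme, torsors under finite flat commutative group schemes
extend across such subsets \cite[Theorem 1.1.1]{CS}.
\end{proof}

By Kedlaya \cite[Theorem 1]{Ked}, there is a finite morphism
$\pi:S\to\mathbb P^d_k$ which is \'etale over $\mathbb A^d$ and satisfies
$\pi^{-1}(\mathbb A^d)\subset U$. The Weil restriction of $A$ along $\pi$
extends to an abelian scheme over $\mathbb A^d$. By Shapiro's lemma, applied
globally and locally, replacing $(S,A)$ by $\mathbb P^d$ and this Weil
restriction changes neither $\sel_S(A/Fk')$ nor $\sel(A/Fk')$. For the rest of
this section we therefore impose the following condition.

\smallskip\noindent
{\bf (AS)} $S=\mathbb P^d_k$, and $A$ extends to an abelian scheme $\cA$ over
$U=\mathbb A^d_k$.

\smallskip
Write $k[x]=k[x_1,\dots,x_d]$. Finitely generated projective $k[x]$-modules are
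free, by Quillen--Suslin. Let $\cK$ be the fraction field of the strict
henselization at the hyperplane at infinity. Let $\deg$ be minus its valuation,
so that $\deg$ extends the degree of polynomials. For vectors and matrices we
take the maximum over the entries. For an isogeny $\psi:\cA_1\to\cA_2$ over
$k[x]$, put
\[
\Sigma_\psi(k')=\Ker\bigl[\Hfl(k'[x],\Ker\psi)\to H^1(\cK,\cA_1)\bigr].
\]
Its elements are the torsors which over $\cK$ have the form $\psi^{-1}(a)$ with
$a\in\cA_2(\cK)$. Factor $p$ as the Frobenius $\Fr:\cA\to\cA^{(p)}$ followed by
the Verschiebung $\Ver:\cA^{(p)}\to\cA$. We get an exact sequence and, by Lemma
\ref{lem:purity}, a surjection:
\begin{equation}\label{eq:FV}
\Sigma_{\Fr}(k')\to\Sigma_p(k')\to\Sigma_{\Ver}(k'),\qquad
\Sigma_p(k')\twoheadrightarrow\sel_S(A/Fk')[p].
\end{equation}
We describe the two outer terms as in Artin--Milne \cite{AM}.

\smallskip\noindent\emph{Frobenius.}
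Let $Z$ be a $k[x]$-scheme which is smooth over $k'$, or let $Z=\Spec\cK$. A point
of $\cA^{(p)}(Z)$ is a morphism $s:Z\to\cA$ lying over the composite of the
absolute Frobenius of $Z$ with $Z\to U$. Such an $s$ kills differentials coming
from $U$, so we can pull back sections of $\Omega^1_{\cA/U}$. Fix a basis
$\omega_1,\dots,\omega_g$ of the invariant differentials. The map
$s\mapsto(s^*\omega_i)_i$ is additive. It vanishes exactly when $s$ pulls back
all functions to $p$-th powers, that is, when $s\in\Fr(\cA(Z))$. Since $\cA$ is
smooth and $Z$ is reduced,
$\Hfl(Z,\Ker\Fr)=H^0(Z_{\text{\'et}},\cA^{(p)}/\Fr\,\cA)$. We obtain an injection,
natural in $Z$,
\[
\delta:\Hfl(Z,\Ker\Fr)\hookrightarrow H^0(Z,\Omega^1_Z)^g .
\]

\smallskip\noindent\emph{Verschiebung.}
The Cartier dual of $\Ker\Ver$ has height one. By \cite[Proposition 1.1]{AM}
there are a $g\times g$ matrix $M$ over $k[x]$ and an exact sequence
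\[
0\to\Ker\Ver\to\mathbb G_a^g\xrightarrow{\ \wp\ }\mathbb G_a^g\to0,
\qquad \wp(y)=y^{(p)}-My,
\]
where $y^{(p)}$ is the vector of $p$-th powers. Hence
$\Hfl(R,\Ker\Ver)=R^g/\wp(R^g)$ for every $k[x]$-algebra $R$. If
$m\geq\max(0,2\deg M)$, then for $y\in\cK^g$ we have
\begin{equation}\label{eq:deg}
\deg\wp(y)>m\iff p\deg y>m\ \Longrightarrow\ \deg(My)<p\deg y .
\end{equation}

\begin{lem}\label{lem:bounded}
There is an integer $m\geq\max(0,2\deg M)$ such that, for every $k'$:
\begin{enumerate}
\item the forms in $\delta(\Sigma_{\Fr}(k'))$ have coefficients of degree at
most $m$;
\item every element of $\Sigma_{\Ver}(k')$ is represented by some
$b\in k'[x]^g$ with $\deg b\leq m$.
\end{enumerate}
\end{lem}

\begin{proof}
Embed $A$ in a projective space over $F$, and let $A_i$ be the standard affine
charts. Each $\cK$-point of $A$ lies in some $A_i$ and has integral affine
coordinates there. The same holds for morphisms $\Spec\cK\to A$ lying over
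Frobenius.

On $A_i$, each $\omega_l$ has the form $\sum f_j\,dz_j$, where the $z_j$ are the
affine coordinates and the $f_j$ are fixed polynomials in them with coefficients
in $F$. So the pole order of $s^*\omega_l$ is bounded for
$s\in\cA^{(p)}(\cK)$. This proves (1).

Likewise, the torsor $\Ver:A^{(p)}\to A$ is given over $A_i$ by a fixed vector of
polynomials in the $z_j$. So, for $m$ large, each $\Ver^{-1}(a)$ with
$a\in A(\cK)$ is represented by some $b'\in\cK^g$ with $\deg b'\leq m$. Suppose
that $b\in k'[x]^g$ represents an element of $\Sigma_{\Ver}(k')$ and that
$n=\deg b>m$. Write $b=\wp(y)+b'$ with $\deg b'\leq m$. By \eqref{eq:deg},
$n=p\deg y$ and $\deg(b-y^{(p)})<n$. Let $b_n$ be the homogeneous part of $b$ of
degree $n$. The entries of $b_n/x_1^n$ are then $p$-th powers in the residue
field of $\cK$, which is separable over $k'(x_2/x_1,\dots,x_d/x_1)$. Therefore
$b_n=c^{(p)}$, with $c\in k'[x]^g$ homogeneous of degree $n/p$. By
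\eqref{eq:deg}, $b-\wp(c)$ has degree less than $n$. Induction gives (2).
\end{proof}

A \emph{line} is a map $\lambda:\Spec\kb[t]\to U_{\kb}$, $t\mapsto a+bt$, with
$a,b\in\kb^d$ and $b\neq0$. A property holds for \emph{general} $\lambda$ if it
holds on a dense open set of pairs $(a,b)$.

\begin{lem}\label{lem:bertini}
\begin{enumerate}
\item If $Z$ is a finite $\kb[x]$-scheme, then
$\lambda^*:Z(\kb[x])\to Z(\kb[t])$ is bijective for general $\lambda$.
\item A non-zero $\xi\in\Hfl(\kb[x],\cA\{p\})[p]$ has $\lambda^*\xi\neq0$ for
general $\lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) There are finitely many sections, and they remain distinct on a general line.
A section over $\lambda$ factors through a reduced irreducible component $Z'$ of
$Z$. For general $\lambda$ this component must dominate $U_{\kb}$. If it has
degree one, it is itself a section. Otherwise its function field contains
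either a non-trivial separable extension of $\finf$, or $f^{1/p}$ for some
$f\in\kb[x]$ with $df\neq0$. In the first case, the corresponding cover remains
irreducible over a general line, by Bertini's theorem \cite[\S6]{Jo}. In the
second case, $\lambda^*df\neq0$ for general $\lambda$. In both cases $Z'$ has no
section over a general line.

(2) Let $p^n$ kill the quotient of $\cA\{p\}(\kb[x])$ by its divisible part. For
general $\lambda$, the map $\cA\{p\}(\kb[x])\to\cA\{p\}(\kb[t])$ is bijective on
$p^{n+1}$-torsion, by (1). It is then bijective. Indeed it is injective, and a
complement in the target to the divisible part of the source has no element of
order $p^{n+1}$. It follows that every lift of $\lambda^*\xi$ to
$\Hfl(\kb[t],\cA[p])$ is the restriction of a lift of $\xi$ to
$\Hfl(\kb[x],\cA[p])$. The lifts of $\xi$ are finitely many non-trivial torsors,
and by (1) they stay non-trivial on a general line.
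\end{proof}

\begin{prop}\label{prop:lines}
Assume {\bf (AS)}.
\begin{enumerate}
\item The group $\sel_S(A/F)[p]$ is finite.
\item Every dense open set $\Omega$ of lines contains lines
$\lambda_1,\dots,\lambda_r$ such that the restriction map
\[
\sel_S(A/\finf)\longrightarrow\bigoplus_{i=1}^r\Hfl(\kb[t],\lambda_i^*\cA\{p\})
\]
is injective.
\end{enumerate}
\end{prop}

\begin{proof}
Part (1) follows from \eqref{eq:FV} and Lemma \ref{lem:bounded} with $k'=k$.

For (2), note that $\delta(\Sigma_{\Fr}(\kb))$ lies in a finite-dimensional
vector space, and that a form vanishing on all lines of $\Omega$ is zero. So
restriction to some finite set of lines of $\Omega$ is injective on
$\Sigma_{\Fr}(\kb)$.

Next let $P$ be the affine space of vectors $b\in\kb[x]^g$ of degree at most $m$.
Let $P_\lambda$ consist of those $b$ for which $\lambda^*b=\wp(y)$ with
$y\in\kb[t]^g$. The analogue of \eqref{eq:deg} on the line forces
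$\deg y\leq m/p$. The image of a homomorphism of algebraic groups is closed, so
$P_\lambda$ is closed in $P$. Thus $\bigcap_{\lambda\in\Omega}P_\lambda$ is the
intersection of finitely many $P_\lambda$. Its elements define trivial torsors,
by Lemma \ref{lem:bertini}(1). So a finite set of lines also suffices for
$\Sigma_{\Ver}(\kb)$.

Over a line, the maps $\Hfl(\Ker\Fr)\to\Hfl(\cA[p])\to\Hfl(\cA\{p\})$ have finite
kernels. By \eqref{eq:FV}, restriction to the lines chosen so far has a finite
kernel on $\sel_S(A/\finf)[p]$. By Lemma \ref{lem:bertini}(2), finitely many
further lines make this kernel zero.
\end{proof}

\section{Frobenius eigenvalues on $\sel(A/\finf)$}\label{sec:frob}

In this section we do not assume {\bf (AS)}. For each prime number $\ell$, define
$\sel_\ell(A/\finf)$ as in the introduction, using all primes and $A\{\ell\}$ in
place of $A\{p\}$. We prove the following.

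\begin{prop}\label{prop:eigen}
The spaces $V_\ell\sel_\ell(A/\finf)$ are finite-dimensional, and $P_A\in\Q[T]$.
For $\ell\neq p$, the characteristic polynomial of $\phi$ is $P_A$. For $\ell=p$,
the eigenvalues of $\phi$, with multiplicity, are the roots of $P_A$ which are
$p$-adic units.
\end{prop}

The method is the comparison between $\Sha$ and Brauer groups due to Artin and
Grothendieck. A version over $F$, with unramified Brauer groups, is
\cite[Theorem D]{EKQ}. We need one over $\finf$ in which $\Sha$ is cut out by a
finite group of automorphisms.

We write $\Br=H^2_{\text{\'et}}(-,\mathbb G_m)$. A Brauer class of a function
field is \emph{unramified} at a prime if it comes from the valuation ring.
The group of classes unramified at all primes is denoted by $\Br_{\mathrm{nr}}$.
We use four known facts.

\begin{enumerate}
\item[(B1)] The Brauer group of a regular integral noetherian scheme embeds in
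that of its function field. It is the intersection of the Brauer groups of the
local rings of codimension one \cite[Theorem 1.2]{Ce}.
\item[(B2)] Finite flat morphisms have corestriction maps, compatible with base
change, and corestriction after restriction is the degree \cite[\S3.8]{CTS}.
With (B1), this shows that corestriction for a finite extension of function
fields preserves $\Br_{\mathrm{nr}}$.
\item[(B3)] A regular proper flat curve over an excellent strictly henselian
discrete valuation ring has trivial Brauer group \cite[Corollaire 3.2]{Gr}.
\item[(B4)] For $Y$ smooth and projective over an algebraically closed field of
characteristic $p$, and for every $\ell$, there is an exact sequence
\[
0\to\mathrm{NS}(Y)\otimes\Q_\ell\to H^2(Y,\Q_\ell(1))\to V_\ell\Br(Y)\to0 .
\]
For $\ell=p$ the middle term is flat cohomology. It is the subspace of
$H^2_{\mathrm{crys}}(Y)\otimes\Q$ on which the absolute Frobenius equals $p$
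\cite[II, 5.5 and 5.8]{Il}.
\end{enumerate}

For a $U$-scheme $Z$, a point $a\in\cB(Z)$ defines an extension of $\cA_Z$ by
$\mathbb G_m$. Its boundary map gives a bilinear pairing, natural in $Z$,
\[
\langle\ ,\ \rangle:H^1(Z,\cA)\times\cB(Z)\to\Br(Z).
\]
We apply it also to Selmer classes, through their images in $H^1(Z,\cA)$.

\begin{lem}\label{lem:unr}
Let $\cO$ be a discrete valuation ring with fraction field $K$, and let $A$ and
$B$ be dual abelian varieties over $K$. Suppose that $\xi\in H^1(K,A)$ dies over
the fraction field of $\cO^{\mathrm{sh}}$. If $a\in B(K)$ extends to a section of
the identity component of the N\'eron model, then
$\langle\xi,a\rangle\in\Br(\cO)$. In particular, if $n$ is the order of the
component group of $B$, then $n\langle\xi,a\rangle\in\Br(\cO)$ for all
$a\in B(K)$.
\end{lem}

\begin{proof}
The class $\xi$ comes from $H^1(\cO,\cN)$, where $\cN$ is the N\'eron model of
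$A$. The Poincar\'e biextension extends to the product of $\cN$ with the identity
component of the N\'eron model of $B$ \cite[VIII, 7.1]{SGA7}. So the extension
defined by $a$ extends to an extension of $\cN$ by $\mathbb G_m$ over $\cO$.
\end{proof}

Let $E=F(B)$, $E_\infty=E\kb$ and $B_\infty=B\otimes_F\finf$. Let $\eta$ be the
identity map of $B$, viewed as a point of $B$. Define
\[
\beta:H^1(\finf,A)\to\Br(B_\infty)\subset\Br(E_\infty),\qquad
\beta(\xi)=\langle\xi,\eta\rangle .
\]
Its image lies in the group $\Br_0$ of classes which vanish at the origin and on
$B_{\mathrm{sep}}=B\otimes F^{\mathrm{sep}}$. The Hochschild--Serre spectral
sequence identifies $\Br_0$ with $H^1(\finf,\Pic B_{\mathrm{sep}})$. By the
classical description of the Tate pairing, $\beta$ becomes, up to sign, the map
induced by $A=\Pic^0_B\subset\Pic_B$.

Choose a projective compactification $Z$ of the $k$-variety $\cB$ to which the
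involution $[-1]$ extends. De Jong's equivariant alteration theorem
\cite[5.13, 5.15]{dJ} provides the following: a smooth projective integral
$k$-scheme $Y$ with an action of a finite group $\Delta$, a surjection
$\varepsilon:\Delta\to\{\pm1\}$, and an equivariant alteration $Y\to Z$, such
that $k(Y)^\Delta$ is purely inseparable over $E^{\{\pm1\}}$. Then
$k(Y)^{\Ker\varepsilon}$ is purely inseparable over $E$. Put
$Y_\infty=Y\otimes\kb$.

\begin{lem}\label{lem:converse}
There is $N\geq1$ such that $N\xi\in\Sha(A/\finf)$ whenever
$\beta(\xi)\in\Br_{\mathrm{nr}}(E_\infty)$.
\end{lem}

\begin{proof}
Choose a smooth geometrically connected complete intersection curve
$C\subset B_\infty$ through the origin, with Jacobian $J$. The map $A\to J$ has
finite kernel. So its composite with some $J\to A$ is multiplication by an
integer $N_1\geq1$. View the generic point $c$ of $C$ as a point of
$Z\otimes\kb$. Choose a closed point $y$ of the fibre of $Y_\infty$ over $c$, and
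let $N_2$ be the degree of the residue field extension $\kappa(y)/\kappa(c)$.

Suppose that $\beta(\xi)$ is unramified. By (B1), its pull-back lies in
$\Br(Y_\infty)$. Since $Y_\infty$ is proper, the value at $y$ lies in
$\Br_{\mathrm{nr}}(\kappa(y))$. This value is the restriction of the value of
$\beta(\xi)$ at $c$. By (B2), $N_2\beta(\xi)|_C$ is unramified at all primes of
$\finf(C)$.

Let $w$ be a prime of $\finf$. By (B1), $N_2\beta(\xi)|_C$ extends to a regular
proper flat model of $C$ over the valuation ring of $w$. By (B3), it vanishes on
$C\otimes F_{\infty,w}$. The Hochschild--Serre spectral sequence is functorial and
$C$ has a rational point, so $N_2\xi$ dies in $H^1(F_{\infty,w},J)$. Hence
$N=N_1N_2$ works.
\end{proof}

\begin{lem}\label{lem:shabr}
For every $\ell$, there is a $\phi$-equivariant isomorphism from
$V_\ell\Sha(A/\finf)$ to the $\varepsilon$-eigenspace of $\Delta$ on
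$V_\ell\Br(Y_\infty)$.
\end{lem}

\begin{proof}
A superscript minus denotes the $(-1)$-eigenspace of $[-1]$. Let $\overline F$ be
an algebraic closure of $F$. The involution acts trivially on
$V_\ell\Br(B\otimes\overline F)$, by (B4) and because $H^2=\bigwedge^2H^1$. The
map $\Br(B_{\mathrm{sep}})\to\Br(B\otimes\overline F)$ is injective, because
$\Pic_B$ is smooth \cite[Corollary 3.4]{DA}. The involution also acts trivially
on $\Br(\finf)$. Finally, $\beta:H^1(\finf,A)\to\Br_0$ has finite kernel and
cokernel, since $\mathrm{NS}(B_{\mathrm{sep}})$ is a lattice, and
$[-1]^*\beta=-\beta$. So $\beta$ induces an isomorphism
\[
V_\ell H^1(\finf,A)\cong(V_\ell\Br(B_\infty))^- .
\]

Let $w$ be a prime of $E_\infty$. If $w$ is trivial on $\finf$, every
$\beta(\xi)$ is unramified at $w$, since $B$ is proper. Otherwise $w$ restricts
to a prime of $\finf$, as one sees by comparing residual transcendence degrees.
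Lemma \ref{lem:unr} then gives $n_w\geq1$ such that $n_w\beta(\xi)$ is unramified
at $w$ for all $\xi\in\Sha(A/\finf)$. Thus $\beta$ maps $T_\ell\Sha(A/\finf)$ into
$T_\ell\Br_{\mathrm{nr}}(E_\infty)$. We have
$\Br_{\mathrm{nr}}(E_\infty)\subset\Br(B_\infty)$ by (B1). With Lemma
\ref{lem:converse} we conclude that
\[
V_\ell\Sha(A/\finf)\cong(V_\ell\Br_{\mathrm{nr}}(E_\infty))^- .
\]

By (B1) and (B2), there are restriction and corestriction maps between
$\Br_{\mathrm{nr}}(E_\infty)$ and $\Br(Y_\infty)$. One composite is the degree.
The other is a power of $p$ times the sum of the automorphisms of $k(Y)/E$. So
$V_\ell\Br_{\mathrm{nr}}(E_\infty)=(V_\ell\Br(Y_\infty))^{\Ker\varepsilon}$, and
the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition $\ref{prop:eigen}$]
By the Lang--N\'eron theorem, $A(\finf)$ is finitely generated modulo torsion. The
Kummer sequence gives, for every $\ell$,
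\[
0\to A(\finf)\otimes\Q_\ell\to V_\ell\sel_\ell(A/\finf)\to
V_\ell\Sha(A/\finf)\to0 .
\]
Lemma \ref{lem:shabr} and (B4) show that these spaces are finite-dimensional.

By Katz--Messing \cite[Theorem 2]{KM}, traces of algebraic correspondences on
$H^2$ are the same in $\ell$-adic and in crystalline cohomology. So the $q$-power
Frobenius has the same eigenvalues $q\alpha_1,\dots,q\alpha_r$ on the
$\varepsilon$-part of $H^2$ of $Y$ in all these theories. For $\ell\neq p$, the
eigenvalues of $\phi$ on the $\varepsilon$-part of $H^2(Y_\infty,\Q_\ell(1))$ are
the $\alpha_i$. For $\ell=p$ they are those $\alpha_i$ which are $p$-adic units,
by (B4) and the Dieudonn\'e--Manin classification (see \cite[\S5]{Mi2}). The
eigenvalues on the N\'eron--Severi group and on $A(\finf)\otimes\Q$ are roots of
unity and do not depend on $\ell$. Hence the eigenvalues on
$V_p\sel_p(A/\finf)$ are the $p$-adic units among those on
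$V_\ell\sel_\ell(A/\finf)$, for $\ell\neq p$. Moreover, the latter space is pure
of weight $0$.

Now fix $\ell\neq p$. Let $W_0$ be the weight $0$ part of
$H^1(U_{\kb},V_\ell A)=V_\ell H^1(U_{\kb},\cA\{\ell\})$. Lemma \ref{lem:purity}
gives $V_\ell\sel_\ell(A/\finf)\subset W_0$. For the reverse inclusion, let $w$
be a prime of $\finf$ with inertia group $I$. The space
$H^1(I,V_\ell A)=(V_\ell A)_I(-1)$ is dual to $(V_\ell B)^I$, the Tate module of
the special fibre of the N\'eron model of $B$. After a finite extension of the
residue field, this Tate module is an extension of that of an abelian variety by
copies of $\Q_\ell(1)$. So a power of $\phi$ has only the weights $1$ and $2$ on
the invariants of $H^1(I,V_\ell A)$ under the residual Galois group of $w$. It
follows that $W_0$ maps to zero in $H^1(I,V_\ell A)$. Since
$T_\ell H^1(F_{\infty,w},A)$ is torsion-free, the lattice
$W_0\cap T_\ell H^1(U_{\kb},\cA\{\ell\})$ satisfies the condition at every $w$.
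Thus $V_\ell\sel_\ell(A/\finf)=W_0$.

It remains to identify the characteristic polynomial on $W_0$. With
$\mathcal H=(V_\ell\cA)^\vee$, the trace formula reads
\[
L(A,T)=\prod_i\det\bigl(1-T\phi\mid H^i_c(U_{\kb},\mathcal H)\bigr)^{(-1)^{i+1}} .
\]
By Deligne \cite[3.3.1]{De}, $H^i_c$ is mixed of weights at most $i+1$. Also
$H^{2d}_c$ is pure of weight $2d+1$. So the weight $2d$ occurs only in
$H^{2d-1}_c$. By Poincar\'e duality, its eigenvalues of that weight are the
$q^d/\alpha$, where $\alpha$ runs over the eigenvalues on $W_0$. Hence these
$\alpha$ are the roots of $P_A$. All their conjugates have absolute value $1$,
and $L(A,T)\in\Q(T)$, so $P_A\in\Q[T]$.
\end{proof}

\section{The characteristic ideal of $X_S(A/\fpinf)$}\label{sec:model}

Theorems \ref{thm:tors} and \ref{thm:char} will follow from the previous two
sections and the next proposition.

\begin{prop}\label{prop:model}
For every model $S$ we have $T_p\sel_S(A/\finf)=T_p\sel(A/\finf)$.
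\end{prop}

As explained in \S\ref{sec:fin}, we may assume {\bf (AS)} in the proof. An
\emph{arc} in a $k$-variety is a $k$-morphism $z$ from $\Spec\cO$, where
$\cO=k'[[t]]$ and $k'\subset\kb$ is finite over $k$. For varieties over $S$, we
always require the generic point of an arc to lie over $U=\mathbb A^d$. Put
$K=k'((t))$, and let $\sigma$ be the arithmetic Frobenius of $\kb/k'$. We still
write $A$ and $B$ for the pull-backs of $\cA$ and $\cB$ to $K$. Lemma
\ref{lem:purity} gives a $\sigma$-equivariant map
\[
z^*:\sel_S(A/\finf)\to H^1(K\kb,A).
\]

Let $W$ be a smooth open subset of the normalization of $S$ in a finite separable
extension of $F$, and let $z$ be an arc in $W$. Let $R$ be the completed local
ring of $W\times_k\Spec\cO$ at the closed point of the graph of $z$. It is a
power series ring over $\cO$, and the graph gives a surjection $R\to\cO$. Let
$f\in R$ be the pull-back of a local equation of the hyperplane at infinity. For
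$k''/k'$ finite, write $R''$, $\cO''$, $K''$ for the base changes to $k''$. Call
a point of $B(K'')$ \emph{liftable} if it comes from $\cB(R''[1/f])$.

\begin{lem}\label{lem:lift}
Let $Q\in\Z[T]$. Suppose that $Q(\sigma)a$ is liftable for all $k''$ and all
$a\in B(K'')$. Then there is $N\geq1$ such that $NQ(\sigma^{-1})$ kills the image
of $z^*$.
\end{lem}

\begin{proof}
Let $N$ be the product of the orders of the component groups of $B$ at the
finitely many prime divisors of $W$ at infinity. Let $\xi\in\sel_S(A/\finf)$, and
choose $k''$ such that $\xi$ comes from $U_{k''}$. Let
$\widetilde a\in\cB(R''[1/f])$.

The morphism $\Spec R''\to W$ is regular. So a height one prime
$\mathfrak p$ containing $f$ lies over a prime divisor of $W$ at infinity, with
ramification index one and separable residue extension. N\'eron models commute
with such extensions \cite[\S7.2]{BLR}. By Lemma \ref{lem:unr},
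$N\langle\xi,\widetilde a\rangle\in\Br(R''[1/f])$ is unramified at every such
$\mathfrak p$. By (B1) it lies in $\Br(R'')=\Br(k'')=0$.

Let $\xi_z\in H^1(K'',A)$ be the pull-back of $\xi$. Specializing along $z$ gives
$N\langle\xi_z,Q(\sigma)a\rangle=0$ for all $a\in B(K'')$. The pairing into
$\Br(K'')=\Q/\Z$ is $\sigma$-invariant. It is non-degenerate by local duality for
abelian varieties \cite[III, 7.8]{Mi1}. Hence $NQ(\sigma^{-1})\xi_z=0$.
\end{proof}

We apply this lemma twice, first to general arcs and then to arbitrary ones.

\begin{lem}\label{lem:weight}
The $\Z_p$-module $T_p\sel_S(A/\finf)$ has finite rank. The eigenvalues of $\phi$
on it are algebraic numbers all of whose conjugates have absolute value $1$.
\end{lem}

\begin{proof}
Let $\ell\neq p$, and let $S'$ be the normalization of $S$ in $F(A[\ell^2])$. It
is \'etale over $U$, and $B$ has semi-stable reduction at its prime divisors.
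Spread out the identity components of the N\'eron models at the divisors at
infinity. This gives a smooth open $W\subset S'$, containing the preimage of $U$
and all points of codimension one, over which $\cB$ extends to a semi-abelian
scheme $\cG$.

For an arc $z$ in $W$, the scheme $z^*\cG$ is the identity component of the
N\'eron model of $B/K$ \cite[\S7.4]{BLR}. All points of $\cG(\cO'')$ are
liftable, by Hensel's lemma. So Lemma \ref{lem:lift} applies with $Q$ a non-zero
constant, and the image of $z^*$ has finite exponent.

The image of $S'\setminus W$ in the hyperplane at infinity has dimension at most
$d-2$. Let $\Omega$ be the set of lines whose point at infinity avoids it. For
$\lambda\in\Omega$, the arc of $\lambda$ at infinity lifts to $W$ after a finite
separable extension of the local field. By corestriction, there is
$N_\lambda\geq1$ with
\[
N_\lambda\,\lambda^*\sel_S(A/\finf)\subset\sel(\lambda^*\cA/\kb(t)).
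\]
Proposition \ref{prop:lines}(2) now gives an injection
\[
T_p\sel_S(A/\finf)\hookrightarrow
\bigoplus_{i=1}^rT_p\sel(\lambda_i^*\cA/\kb(t)).
\]
The $\lambda_i$ are defined over a finite field, so this map commutes with a power
of $\phi$. Apply Proposition \ref{prop:eigen} to the right hand side.
\end{proof}

\begin{lem}\label{lem:arcs}
For every arc $z$ in $S$, the map $z^*$ vanishes on $T_p\sel_S(A/\finf)$.
\end{lem}

\begin{proof}
This is clear if $z$ factors through $U$. So take $W=S$ and suppose that $f$ is
not a unit. We first show that the points close to the origin are liftable.

The scheme $\cB$ is projective over $k[x]$, and $\Pic k[x]=0$. So the zero section
has an affine open neighbourhood $\Spec k[x][y_1,\dots,y_n]/I$, in which we may
take it to be $y=0$. After a $k[x]$-linear change of the $y_i$, the ideal $I$
contains elements $y_i-h_i(y)$ for $g<i\leq n$, with $h_i\in(y)^2$. These $n-g$
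equations define a scheme which is smooth of relative dimension $g$ along $y=0$.
So they define the chart of $\cB$ on an open set $h\neq0$, with $h\in1+(y)$.

Substitute $y=f^my'$ with $m$ large. The equations take the form
$y'_i=f\,h'_i(y')$ with $h'_i\in R[y']$, and $h$ lies in $1+fR[y']$. By Hensel's
lemma, every solution in $\cO''$ lifts to a solution in $R''$. Thus every point
of the chart with $y\in(f^m\cO'')^n$ is liftable. Let $\cN$ be the N\'eron model
of $B/K$. Its congruence subgroups form a basis of neighbourhoods of $0$ in
$B(K\kb)$. So there is $e$, independent of $k''$, such that the kernel of
$\cN(\cO'')\to\cN(\cO''/t^e)$ consists of liftable points.

The group $\cN(\kb[t]/t^e)$ has a $\sigma$-stable filtration whose quotients are
groups of finite exponent, the $\kb$-points of a torus over $k'$, and the
$\kb$-points of an abelian variety over $k'$. So it is killed by $Q(\sigma)$ for
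some non-zero $Q\in\Z[T]$ whose complex roots have absolute value $|k'|$ or
$|k'|^{1/2}$. By Lemma \ref{lem:lift}, $NQ(\sigma^{-1})$ kills the image of $z^*$.

By Lemma \ref{lem:weight}, $T_p\sel_S(A/\finf)$ is killed by $P(\sigma^{-1})$ for
some non-zero $P\in\Z[T]$ with all roots on the unit circle. The polynomials $P$
and $Q$ are coprime. So a non-zero integer kills the image of
$T_p\sel_S(A/\finf)$ in the torsion-free group $T_pH^1(K\kb,A)$.
\end{proof}

To return from arcs to primes, we use the fact that ramification of a Brauer class
is detected by evaluation. This rests on Kato's refined Swan conductor \cite{Ka},
and much finer results of this kind are in \cite{SS,BN,KrM}. We give a direct
proof of the statement we need.

\begin{lem}\label{lem:eval}
Let $Z$ be a smooth variety over a finite field, and let $D\subset Z$ be a smooth
divisor with equation $t=0$. Let $\alpha\in\Br(Z\setminus D)(p)$. Suppose that
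$z^*\alpha=0$ in $\Br(k'((t)))$ for every arc $z$ with $z^*t=t$. Then $\alpha$ is
unramified at the generic points of $D$.
\end{lem}

\begin{proof}
Let $\mathrm C$ be the Cartier operator. Consider a regular affine $\F_p$-scheme
with finite Frobenius. On its \'etale site we have exact sequences
\[
0\to\mathbb G_m\xrightarrow{p}\mathbb G_m\to\Omega^1_{\log}\to0,\qquad
0\to\Omega^1_{\log}\to\Omega^1\xrightarrow{\mathrm C^{-1}-1}\Omega^1/d\cO\to0 .
\]
They show that its Brauer group is $p$-divisible. They also give a natural
surjection from the $1$-forms onto $\Br[p]$, which kills
$\omega'-\mathrm C\omega'$ for every closed form $\omega'$. Over $k'((t))$, the
class of a form $\omega$ vanishes if and only if
$\mathrm{Tr}_{k'/\F_p}\Res\omega=0$.

We may shrink $Z$ around a generic point of $D$. So assume that $Z$ is affine,
that $D$ is irreducible with function field $\kappa$, and that
$t,u_1,\dots,u_r$ are \'etale coordinates. Suppose that $\alpha$ is ramified.
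Replacing it by a multiple, we may assume that $p\alpha$ is unramified. By
divisibility, and after shrinking $Z$, we have $p\alpha=p\alpha_0$ with
$\alpha_0\in\Br(Z)$. The class $\alpha_0$ vanishes on all arcs. So we may assume
that $p\alpha=0$, and that $\alpha$ is the class of a $1$-form $\omega$ on
$Z\setminus D$.

The completed local ring along $D$ is $\kappa[[t]]$, with $u_i\in\kappa$. Let
$J=\kappa[u_{ij}:1\leq i\leq r,\ j\geq1]$, graded so that $u_{ij}$ has weight $j$.
The universal arc is the continuous homomorphism
\[
\zeta:\kappa((t))\to J((t)),\qquad t\mapsto t,\quad
u_i\mapsto u_i+\sum_{j\geq1}u_{ij}t^j,
\]
which is the identity on $\kappa$ modulo $t$. For a $1$-form $\theta$ over
$\kappa((t))$, put $\rho(\theta)=\Res\zeta^*\theta\in J$, where differentials on
$J((t))$ are taken relative to $J$. If $\theta$ is closed, then
$\rho(\theta)=\rho(\mathrm C\theta)^p$.

The element $\rho(\omega)$ is a regular function on the product of $D$ with an
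affine space. By hypothesis its values over all finite fields have trace zero.
By Chebotarev's theorem its Artin--Schreier cover is trivial, that is,
\begin{equation}\label{eq:ASch}
\rho(\omega)=h^p-h\quad\text{for some }h\in J .
\end{equation}
We show that every form $\omega$ over $\kappa((t))$ satisfying \eqref{eq:ASch}
has its class in $\Br(\kappa[[t]])$. This gives a contradiction, since
ramification can be tested after completion (maximal orders commute with
completion).

Write $\omega=\sum_{j\leq n}t^{-j}\omega_j$, with $n\geq0$ and
$\omega_j\in\Omega^1_\kappa\oplus\kappa\dlog t$. The element
$\rho(t^{-j}\omega_j)$ is homogeneous of weight $j$, and it is zero for $j<0$. We
use induction on $n$. If $n=0$, then $\omega$ is $a\dlog t$ plus a regular form,
and $\rho(\omega)=a\in\kappa$. By \eqref{eq:ASch}, $a=h^p-h$ with $h\in\kappa$. So
$a\dlog t$ has trivial class, and we are done.

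Let $n>0$ and $\omega'=t^{-n}\omega_n$. As $h^p-h$ has no terms of weight greater
than $n$, its part $\rho(\omega')$ of weight $n$ is a $p$-th power. So all partial
derivatives of $\rho(\omega')$ vanish. Put $u_{i0}=u_i$, and let $\iota_i$ be
contraction with $\partial_i=\partial/\partial u_i$. Cartan's formula gives
\[
0=\frac{\partial\rho(\omega')}{\partial u_{ij}}
=\Res\bigl(t^j\zeta^*(\iota_i\,d\omega')\bigr)\qquad(j\geq0).
\]
Write $d\omega'=t^{-n}(\theta_1\wedge\dlog t+\theta_2)$ with
$\theta_s\in\Omega^s_\kappa$. For $j=n$ the residue is $\theta_1(\partial_i)$, so
$\theta_1=0$. For $j=n-1$ it is then
$\sum_l\theta_2(\partial_i,\partial_l)u_{l1}$, so $\theta_2=0$. Thus $\omega'$ is
closed. The form $\omega-\omega'+\mathrm C\omega'$ has the same Brauer class as
$\omega$ and satisfies \eqref{eq:ASch}. Its expansion has $j\leq n/p$. This
completes the induction.
\end{proof}

\begin{proof}[Proof of Proposition $\ref{prop:model}$]
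Let $c\in T_p\sel_S(A/\finf)$, and let $w$ be a prime of $E=F(B)$. Let $n$ be the
order of the component group of $B/E$ at $w$. Choose a smooth $k$-variety $Z$
with function field $E$ on which $w$ is given by a smooth divisor $D=\{t=0\}$.
After shrinking $Z$, we may assume the following. The point $\eta$ defines a
morphism $Z\setminus D\to\cB$. The pull-back of $\cB$ to $Z\setminus D$ extends to
a smooth group scheme $\cG$ over $Z$ with connected fibres, obtained by
spreading out the identity component of the N\'eron model at $w$. The point
$n\eta$ lies in $\cG(Z)$.

Let $\xi$ be an element of the image of $c$, defined over a finite field $k''$.
Let $z$ be an arc in $Z_{k''}$ with $z^*t=t$. Since $S$ is proper, $z$ induces an
arc in $S$. By Lemma \ref{lem:arcs}, the pull-back of $\xi$ to $H^1(K,A)$ dies
over $K\kb$. By the N\'eron mapping property, $z^*\cG$ maps to the identity
component of the N\'eron model of $B/K$. Lemma \ref{lem:unr} gives
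$z^*\langle\xi,n\eta\rangle\in\Br(\cO)=0$. By Lemma \ref{lem:eval},
$n\beta(\xi)$ is unramified at the primes above $w$.

The image of $c$ is divisible and $n$ does not depend on $\xi$. So every
$\beta(\xi)$ is unramified above $w$. This holds for all $w$, and Lemma
\ref{lem:converse} shows that $c\in T_p\sel(A/\finf)$.
\end{proof}

\begin{proof}[Proof of Theorems $\ref{thm:tors}$ and $\ref{thm:char}$]
Constant field extensions do not change strict henselizations. The group $\Gp$ has
cohomological dimension one, and $\Gamma'=\Gal(\finf/\fpinf)$ has order prime to
$p$. So the Hochschild--Serre spectral sequence gives
\[
\sel_S(A/F)\twoheadrightarrow\sel_S(A/\fpinf)^{\Gp},\qquad
\sel_S(A/\fpinf)=\sel_S(A/\finf)^{\Gamma'},
\]
and likewise for $\sel$. By Proposition \ref{prop:lines}(1), $\sel_S(A/F)$ is
cofinitely generated over $\Z_p$. By Nakayama's lemma, $X_S(A/\fpinf)$ is finitely
generated over $\La(\Gp)$. Proposition \ref{prop:model} gives
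\[
\Hom_{\mathrm{cont}}(X_S(A/\fpinf),\Z_p)
=\Hom_{\mathrm{cont}}(X(A/\fpinf),\Z_p)
=(T_p\sel(A/\finf))^{\Gamma'} .
\]
This module has finite rank by Proposition \ref{prop:eigen}. By the structure
theorem for $\La(\Gp)$-modules, $X_S(A/\fpinf)$ and $X(A/\fpinf)$ are torsion and
become isomorphic after inverting $p$. This proves Theorem \ref{thm:tors} and
Theorem \ref{thm:char}(1).

On the generalized $\alpha$-eigenspace of $\phi$ in
$V_p\sel(A/\finf)\otimes\overline\Q_p$, the $\Gamma'$-component of $\phi$ acts by
the Teichm\"uller representative of $\alpha$. So taking $\Gamma'$-invariants
retains exactly the roots of $P_A$ with $|\alpha-1|_p<1$. Passing to the dual does
not change this multiset: the roots of $P_A$ are stable under inversion, because
$P_A$ is rational and its complex roots lie on the unit circle. For any other
root $\alpha$, the element $\gamma-\alpha$ is a unit of
$\La(\Gp)\otimes\Q_p(\alpha)$. This proves Theorem \ref{thm:char}(2).
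\end{proof}

\begin{proof}[Proof of Corollary $\ref{cor:sha}$]
The group $\Sha_S(A/F)(p)$ is the quotient of $\sel_S(A/F)$ by
$A(F)\otimes\Q_p/\Z_p$, so it is cofinitely generated. The kernel of
$\sel_S(A/F)\to\sel_S(A/\fpinf)$ lies in $H^1(\Gp,A\{p\}(\fpinf))$. This group is
finite, because $A\{p\}(F)$ is finite. By Theorem \ref{thm:char}, the corank of
$\sel_S(A/F)$ is therefore at most $\mathrm{ord}_{s=d}L(A,q^{-s})$. So equality
of this order with the rank of $A(F)$ implies that $\Sha_S(A/F)(p)$ is finite.

For the converse, consider the subgroup of $\Sha_S(A/F)$ defined by the local
conditions at all discrete valuations of $F$. By \cite[Theorem A]{EKQ}, the
equality holds as soon as its $p$-primary part has finite exponent.
\end{proof}

For $d=1$ and semi-stable $A$, the $\mu$-invariant is determined by the
$L$-function, the genus and the degree of the Hodge bundle \cite{LLSTT}. No
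formula of this kind holds for surfaces.

\begin{example}\label{ex:enriques}
Let $p=2$. Let $S_1$ be a classical and $S_2$ a supersingular Enriques surface
over $k$. Their schemes $\Pic^\tau$ are $\Z/2$ and $\boldsymbol\alpha_2$. Both
have $c_1^2=0$, $c_2=12$, $b_1=0$ and Picard number $b_2=10$ \cite{BM}. For $k$
large enough they have the same zeta function. Let $A$ be a constant supersingular
elliptic curve. Its $L$-functions over $S_1$ and $S_2$ are equal, and its Hodge
bundles are trivial. By Lemma \ref{lem:purity}, and since $A\{2\}$ has no non-zero
points over a field,
\[
\sel_{S_i}(A/\finf)[2]=\Hfl(S_i\otimes\kb,A[2])
=\Hom_{\kb}(A[2]^\vee,\Pic^\tau_{S_i}),
\]
where $A[2]^\vee$ is the Cartier dual. This group is zero for $i=1$. For $i=2$ it
contains $\mathrm{End}(\boldsymbol\alpha_2)=\kb$, whose $\Gamma'$-invariants are
infinite. So $X_{S_1}(A/\fpinf)=0$, while $\mu(X_{S_2}(A/\fpinf))>0$.
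\end{example}

\section{Selmer groups over a $p$-adic Lie extension $L$}\label{sec:lie}

We now prove Theorem \ref{thm:lie}. The local input is the following version of
\cite[Lemma 4.2]{OT}, which allows imperfect residue fields.

\begin{lem}\label{lem:local}
Let $v$ be a prime of $F$ at which $A$ has ordinary reduction, and put $K=F_v$.
Let $M/K$ be a Galois extension whose group $I$ is a $p$-adic Lie group. Then
$H^1(I,A(M))(p)$ is cofinitely generated over $\Z_p$.
\end{lem}

\begin{proof}
Let $\cO$ be the strictly henselian valuation ring of $K$, and let $\cG$ be the
identity component of the N\'eron model. The kernel of $\Fr^n$ on $\cG$ is
isomorphic to $\mu_{p^n}^g$, and $\Ver^n:\cG^{(p^n)}\to\cG$ is \'etale and
surjective. Over $K$ we obtain an exact sequence
\[
0\to\mu_{p^\infty}^g\to A\{p\}\to A\{p\}^{\text{\'et}}\to0,\qquad
A\{p\}^{\text{\'et}}[p^n]=\Ker\Ver^n .
\]

Let $K'/K$ be finite and separable, with valuation ring $\cO'$. Then $\Ver^n$ is
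surjective on $\cO'$-points, and $\cG(\cO')$ has finite index in $A(K')$. So
$A(K')\otimes\Q_p/\Z_p$ maps to zero in $H^1(K',A\{p\}^{\text{\'et}})$.
Consequently, a class in $\Hfl(K,A\{p\})$ which dies in $H^1(M,A)$ maps into
$H^1(I,A\{p\}^{\text{\'et}}(M))$. This group is cofinitely generated.

It remains to consider the image in $H^1(K,A)$ of
$\Hfl(K,\mu_{p^\infty}^g)=(K^\times\otimes\Q_p/\Z_p)^g$. The classes of units
factor through $H^1(\cO,\cG)=0$. So this image is a quotient of
$(\Q_p/\Z_p)^g$.
\end{proof}

\begin{lem}\label{lem:control}
Let $L$ be as in Theorem $\ref{thm:lie}$. If $A$ has ordinary reduction at every
ramified prime divisor of $S$, then the kernel and cokernel of
$X_S(A/L)_H\to X_S(A/\fpinf)$ are finitely generated over $\Z_p$.
\end{lem}

\begin{proof}
The restriction map $\Hfl(\fpinf,A\{p\})\to\Hfl(L,A\{p\})^H$ has kernel
$H^1(H,A\{p\}(L))$, and its cokernel embeds in $H^2(H,A\{p\}(L))$. Both groups are
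cofinitely generated, because $H$ is a compact $p$-adic Lie group. The preimage of
$\sel_S(A/L)$, taken modulo $\sel_S(A/\fpinf)$, embeds in
\[
\bigoplus_v H^1(I_w,A(L_w))(p).
\]
Here $v$ runs over the primes of $\fpinf$ above the ramified prime divisors of
$S$, the prime $w$ of $L$ lies above $v$, and $I_w$ is its inertia group. There
are finitely many $v$, because a prime divisor has finitely many geometric
components. Lemma \ref{lem:local} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm:lie}$]
We use Nakayama's lemma in the following form \cite{BH}. A compact module over the
Iwasawa algebra of a pro-$p$ group is finitely generated if and only if its
coinvariants are finitely generated over $\Z_p$. Part (2) follows from this, Lemma
\ref{lem:control} and Theorem \ref{thm:tors}.

For (1), let $F'/F$ be a finite Galois extension and $S'$ the normalization of $S$
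in $F'$. The map $\sel_S(A/L)\to\sel_{S'}(A/LF')$ has finite kernel, and
$\Gal(LF'/F')$ is an open subgroup of $G$. So we may replace $(F,S,L)$ by
$(F',S',LF')$. We may also replace $F$ by a finite extension inside $L$. Hence we
may assume that $A$ is semi-stable at all prime divisors of $S$ and that $G$ is
uniform. Every non-trivial inertia group is then infinite, so $A$ has ordinary
reduction at every ramified prime divisor. By Lemma \ref{lem:control}, Theorem
\ref{thm:tors} and Nakayama's lemma, $X=X_S(A/L)$ is finitely generated over
$\La(G)$.

Suppose that $X$ is not torsion. As $\La(G)$ is a left and right noetherian
domain, there is a non-zero homomorphism $X\to\La(G)$. Choose an open normal
subgroup $G_1\subset G$ such that the composite $X\to\La(G/H_1)$ is non-zero,
where $H_1=G_1\cap H$. This composite factors through $X_{H_1}$. Now $L^{H_1}$ is
the constant $\Z_p$-extension of $F_1=L^{G_1}$. Apply Theorem \ref{thm:tors} and
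Lemma \ref{lem:control} to $F_1$ and the normalization of $S$ in $F_1$, which may
be singular. They show that $X_{H_1}$ is torsion over $\La(G_1/H_1)$. But
$\La(G/H_1)$ is free over $\La(G_1/H_1)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary $\ref{cor:iso}$]
The first assertion is the case $L=\fpinf$ of the second. As in the last proof, we
may assume that $A$ is constant and ordinary and that $G$ is pro-$p$. By Theorem
\ref{thm:lie}(2), it suffices to show that $\sel_S(A/\finf)$ is cofinitely
generated over $\Z_p$.

By Lemma \ref{lem:purity}, its elements extend to the smooth locus of $S_{\kb}$.
Apply Proposition \ref{prop:lines}(2) to the Weil restriction along
$\pi:S\to\mathbb P^d$, using lines whose closures avoid the image of the singular
locus. Then $\sel_S(A/\finf)$ embeds in a finite sum of groups $\Hfl(C,A\{p\})$,
where each $C$ is a smooth proper curve over $\kb$. These groups are cofinitely
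generated \cite[Lemma 3.4]{OT}.
\end{proof}

We end with the example announced in the introduction. For $d=1$, the underlying
local phenomenon is studied in \cite{Tan}.

\begin{example}\label{ex:ss}
Let $F=k(x_1,\dots,x_d)$, and let $A$ be a constant supersingular elliptic curve.
Let $M/k(x_1)$ be a $\Z_p$-extension which is totally ramified at infinity and
unramified elsewhere. Put $L=M\fpinf$, and let $C_n$ be the smooth proper curve of
the $n$-th layer of $M$. The upper ramification breaks of $M$ tend to infinity.
Hence so does the exponent of the different of $C_n/\mathbb P^1$ divided by $p^n$.

For $f\in k[x_1]$, the form $df$ is therefore regular on $C_n$ for large $n$. So
the $\boldsymbol\alpha_p$-torsor $y^p=f$ extends to $C_n$, and hence to every
valuation ring of $L$. Through $\boldsymbol\alpha_p\subset A$, it defines an
element of $\sel(A/L)[p]^G$. The resulting map on $k[x_1]/k[x_1^p]$ is injective,
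since $L/F$ is separable and $(A/\boldsymbol\alpha_p)\{p\}(L)=0$. Thus
$\sel(A/L)[p]^G$ is infinite. Neither $X(A/L)$ nor any $X_S(A/L)$ is finitely
generated over $\La(G)$.
\end{example}

\end{document}
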